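# Counting the faces of a dynamic 3D convex hull without shallow cuttings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan showed that the numbers of vertices, edges and facets of the convex hull of a fully dynamic point set in $\mathbb R^3$ can be maintained in $O^*(n^{11/12})$ amortized time per update, after $O^*(n)$ preprocessing. We give a more elementary proof. It uses no shallow cuttings, no semialgebraic range searching and no previously known dynamic hull structure. In their place we use gift wrapping, a quota on how often a point may be used, and Euler's formula. The algorithm is deterministic, and the update time improves to $O^*(n^{5/6})$.

## 1. Introduction

We work in the real RAM. The notation $O^*$ hides a factor $n^\varepsilon$ for an arbitrarily small constant $\varepsilon>0$. *General position* means that no four points of the current set are coplanar.

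**Previous results.** Extreme-point queries on a dynamic 3D hull can be answered with polylogarithmic update time [7, 8], but these structures do not give the size of the hull. For the size and the volume, Chan [6] obtained $O^*(n^{7/8})$ update time when deletion times are known in advance. The main theorem of his later paper [8, Theorem 2.1] handles arbitrary updates in $O^*(n^{11/12})$ amortized time, and [8, Theorem 2.2] extends it to the volume. I know of no later improvement or different proof. Dallant and Iacono [10] proved a lower bound of $n^{1/2-o(1)}$ under the OMv conjecture.

**Theorem 1.** *Let $P$ be a dynamic set of $n$ points in general position in $\mathbb R^3$. The numbers of vertices, edges and facets of its convex hull, and the volume of the hull, can be maintained deterministically with $O^*(n)$ preprocessing time and $O^*(n^{5/6})$ amortized time per insertion or deletion.*

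This implies [8, Theorem 2.1]. The other problems treated in [8] are not considered here.

**What is simpler.** Three of the five ingredients of Chan's proof disappear.

| Ingredient | In [8] | Here |
|---|---|---|
| Shallow cuttings and their construction [13, 9] | quoted | replaced by Euler's formula (Lemma 4) |
| Dynamic lower envelopes [3], themselves built on shallow cuttings | quoted | replaced by applying our algorithm to itself (§3.3) |
| Semialgebraic range searching in Plücker space [2] | quoted | replaced by two orientation tests (§4) |
| Static convex hulls | quoted | quoted, with gift-wrapping queries |
| Multi-level partition trees | quoted | quoted |

Chan's text is short because it quotes the first three results. Here everything that replaces them is proved in full.

**The idea.** One deletion can change $\Theta(n)$ facets, and setting aside the high-degree vertices does not help. For example, in every subset of the moment curve the first point is adjacent to all the others.

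We therefore store no single hull. Each point stores its own list of hull neighbours, computed within a shrinking *pool* of points. A point that has been used in too many lists leaves the pool, but the old lists keep it. A deletion then damages few lists, and planarity shows that few points ever leave the pool.

**Credits.** Phases with a small set of exceptional points, and the division of facets by their number of exceptional vertices, come from [6, 8]. The quota resembles the congestion thresholds used for dynamic shortest paths [15]. Mutually inconsistent neighbour lists appear in Shewchuk's star splaying [16]. Gift wrapping in groups is from [5]. Lemma 5 uses the logarithmic method [4] with reinsertions, as in [7].

## 2. Notation and the two tools

The vertices, edges and facets of a point set $S$ are those of its convex hull. Let
$$[x,y,z,w]=\det(y-x,\;z-x,\;w-x).$$
We say that $w$ is *beneath* $(x,y,z)$ if this is negative. A facet is written as a cyclically ordered triple with all other points beneath it. The *link* of a vertex $p$ in $S$ is the cyclic list $a_1,\dots,a_d$ of its neighbours, ordered so that each $(p,a_i,a_{i+1})$ is a facet.

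We use two facts. The second follows from Euler's formula.

- **(H)** A vertex, edge or facet of $S$ is also one of every subset of $S$ that contains its points.
- **(E)** For any set $X$, at most $3|X|$ edges of $S$ have both endpoints in $X$.

A *wrap about $(x,y)$ in $S$* returns the point $c$ for which $(x,y,c)$ is a facet of $S\cup\{x,y\}$, or reports that $xy$ is not an edge of that set.

**Tool A (static hulls [14, 11]; see [5]).** In $O(m\log m)$ time one can compute the hull of $m$ points and preprocess it so that a wrap takes $O(\log m)$ time.

**Tool B (multi-level partition trees [12, 1]).** Consider $m$ records, each carrying $O(1)$ nonzero vectors in $\mathbb R^4$. A query is a conjunction of $O(1)$ sign conditions, each on a linear function of one of the vectors. In $O^*(m)$ deterministic time one can build lists of records, of total length $O^*(m)$, with the following property. The answer to any query is a disjoint union of $O^*(m^{2/3})$ of the lists, and these can be found in $O^*(m^{2/3})$ time.

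Tool B is ordinary halfspace searching in $\mathbb R^3$, since positive scaling puts each vector on one of the eight facets of $[-1,1]^4$.

**Slow wraps.** Suppose a set of $n$ points undergoes $k\le n^{1/4}$ updates. Split it into $k$ groups of size $\Theta(n/k)$, apply Tool A to each, and rebuild a group whenever it changes. This costs $O^*(n)$ in total.

To wrap, first wrap about both $(x,y)$ and $(y,x)$ in every group. If $xy$ fails to be an edge for some group, it fails for the whole set. Otherwise each group lies in the wedge with axis $xy$ spanned by its two answers, so it suffices to wrap in these $2k$ answers. Such a *slow wrap* takes $O^*(k)$ time.

We assume that $n$ exceeds a suitable constant. Otherwise we recompute everything after each update.

## 3. Maintaining stars under deletions

**Proposition 2.** *Let $Q$ be a set of $n$ points in general position that undergoes at most $k$ deletions, where $1\le k\le n^{1/4}$. In $O^*(n)$ total time we can maintain a partition of $Q$ into a good set $G$ and a bad set $B$, and cyclic lists called stars for some of the good points, such that:*

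*(a) bad points never become good, and only $O(k)$ points are ever bad;*

*(b) the star of $p$ is the link of $p$ in some set $S$ with $G\subseteq S\subseteq Q$;*

*(c) every good vertex of $Q$ has a star;*

*(d) only $O(n)$ entries are ever inserted into stars.*

The set $S$ depends on $p$ and is not stored.

### 3.1 The algorithm

Let $D=\lceil n/k\rceil$. We keep a *pool* $L$ with $G\subseteq L\subseteq Q$. Initially $G=L=Q$, and $L$ only shrinks. We maintain (b) in the stronger form $L\subseteq S\subseteq Q$. This property survives when $L$ shrinks. By (H), it also survives the deletion of a point that is not in the star. A point that is deleted or becomes bad discards its own star.

Stars are computed by two kinds of *job*.

**Building the star of $p$.** We are given a point $q$ such that $pq$ is an edge of $L\cup\{q\}$. A wrap about $(p,q)$ in $L$ gives a neighbour $a_1$ of $p$ in $L$. A wrap about $(p,a_i)$ gives $a_{i+1}$. We continue until we return to $a_1$. Here $S=L$.

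**Repairing the star of $p$ after a member is deleted.** Let $c$ and $c'$ be the predecessor and successor of the deleted member. Let the new $S$ consist of $L$ and the surviving members. It is a subset of the old $S$, so by (H) the rest of the old link persists. Only the gap from $c$ to $c'$ must be filled, and any new members lie in $L$. We fill the gap by wrapping around $p$ in $L\cup\{c'\}$, starting at $c$ and stopping at $c'$. Each step is a wrap in $L$ and one orientation test against $c'$.

**Quotas.** Whenever a job adds a point $a$ to the star of $p$, we draw an *arc* $p\to a$. At that moment $pa$ is an edge of $L$, by (H). Arcs are never erased. No arc is drawn twice, because a member stays in a star until it is deleted or the star is permanently discarded. We impose two rules.

1. As soon as $p$ has $D$ outgoing arcs, abort its job and make $p$ bad. This does not remove $p$ from $L$.
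2. When a job ends or aborts, *retire* every point of $L$ that has $D$ incoming arcs: make it bad and remove it from $L$.

A job draws at most one arc into any point, so all in-degrees and out-degrees are at most $D$. In particular, each point is a member of at most $D$ stars.

**Which stars to build.** A facet is *special* if at least two of its vertices are bad. The *seeds* are the special facets of $Q$, together with one arbitrary facet of $Q$. We list the special facets by slow wraps about all pairs of bad points. We take the arbitrary facet from the initial hull, and when it loses a vertex we replace it by a slow wrap about its surviving edge.

A good point $p$ is *discovered* when it is added to a star or listed as a vertex of a seed. By (H), the owner of that star, or another vertex of that seed, can serve as $q$ for building the star of $p$.

Initially, and after each deletion, we do the following.

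> Repair every star that contains the deleted point, if there is one. List the seeds. While some discovered good point has no star, build its star, and list the seeds again if $B$ has changed.

A point has at most one build job, so there are at most $n$ builds. There are at most $kD$ repairs. Hence there are at most $2kD=O(n)$ jobs.

### 3.2 Analysis

**Lemma 3.** *When the loop ends, every good vertex of $Q$ has a star.*

*Proof.* Call a good vertex *missing* if it has no star. Every good neighbour $p$ of a missing vertex $a$ is also missing. Otherwise (b) and (H) would put $a$ in the star of $p$, and $a$ would have been discovered.

A facet with a missing vertex is not a seed. It therefore has at least two good vertices, and these are missing. So each of its edges has a missing endpoint, and all three adjacent facets also have a missing vertex. By connectivity every facet has one. This is impossible, because there is a seed. ∎

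**Lemma 4.** *Fewer than $13k$ points are retired, $O(n)$ arcs are drawn, and $O(k)$ points become bad.*

*Proof.* Retire points one at a time, and suppose we reach the $13k$-th retirement. Let $R$ be the set of points that have left $L$ so far, by retirement or deletion. Then $|R|\le14k$, and at least $13kD$ arcs point into $R$.

The pool has taken at most $|R|+1$ values $L_i$, and it is constant during each job. Let $X_i$ be the set of points that had a job while $L=L_i$. An arc into $R$ drawn during that period is a directed edge of $L_i$ with both endpoints in $X_i\cup R$. By (E), there are at most $6(|X_i|+|R|)$ such arcs. Since $\sum_i|X_i|\le 2kD$, summing over $i$ gives
$$13kD\;\le\;12kD+6\cdot14k\,(14k+1).$$
This is false for large $n$, since $kD\ge n$ and $k^2\le\sqrt n$.

Now let $R$ be the set of all points that ever leave $L$, so that $|R|\le14k$. At most $2D|R|=O(n)$ arcs touch $R$. By (H), every other arc is a directed edge of the final pool, and there are at most $6n$ of those. So there are $O(n)$ arcs, and Rule 1 applies to $O(n/D)=O(k)$ points. ∎

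This proves (a)–(d). The seeds are listed $O(k)$ times, each time with $O(k^2)$ slow wraps, for a total of $O^*(k^4)=O^*(n)$ time. The algorithm thus takes $O^*(n)$ time, apart from the $O(n)$ wraps in $L$ made by the jobs. Each of those is about a pair known to be an edge, and $L$ loses at most $14k$ points.

### 3.3 The algorithm supplies its own wraps

At this point one could quote a dynamic hull structure, as [8] does. We can avoid this, because stars make wraps fast.

**Lemma 5.** *With $O^*(n)$ additional total time, the algorithm can answer wraps about $(x,y)$ in $Q$, between deletions, in $O(\log^2 n)$ time each. We assume that $xy$ is an edge of $Q\cup\{x,y\}$, and that $x$, $y$ and the initial $Q$ together are in general position.*

*Proof.* After each completed job for a point $p$, append $p$ to a sequence. Divide the sequence into $O(\log n)$ blocks by the logarithmic method: a new entry forms its own block, and two blocks of equal length are merged. When a block is formed, apply Tool A to those of its points that are good at that time. Also apply Tool A to $B$, initially and after each deletion. All this takes $O^*(n)$ time.

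To answer a query, wrap in $B$ and in every block. Ignore failures and deleted points. Among the remaining candidates, return the one whose plane through $xy$ has all the others beneath it.

We must show that the true answer $c$ is a candidate. If $c$ is bad, the wrap in $B$ returns it, by (H). Otherwise $c$ is a good vertex of $Q$, so it has a star. This star is the link of $c$ in the set $S$ used by its last job. The block containing the last entry of $c$ was formed after that job. Its stored points therefore include $c$ and lie in $S$.

Every member of the star is still in $Q$, so it lies on or beneath the plane $(x,y,c)$. The set $S$ lies in the cone with apex $c$ spanned by these members, so it too lies on or beneath that plane. By general position, the wrap in this block returns $c$. ∎

*Proof of Proposition 2.* It remains to implement the wraps in $L$. Let $N$ be the size of the original set. Fix $0<\varepsilon<1/4$ and put $t=\lceil N^\varepsilon\rceil$.

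An instance with parameters $(n,k)$ splits its pool evenly into $t$ groups. On each group it runs a child instance that allows $k'=\lfloor k/t\rfloor$ deletions. A point leaving the pool is deleted from its group. At every $(k'+1)$-st deletion from a group, the child is restarted on the surviving points. If $k'=0$, the child is just Tool A.

A wrap in $L$ asks all $t$ children and takes the outermost answer. By (H) and Lemma 5, this takes $O(t\log^2N)$ time. So an instance costs $O^*(nt)$, not counting the maintenance of its children.

The hypothesis on $k$ passes to the children. If $k'\ge1$, then $t\le k\le n^{1/4}$, and a child starts with at least
$$\lfloor n/t\rfloor-14k\;\ge\; n/(2t)\;\ge\;(k')^4$$
points. The recursion has constant depth, since $k$ drops by a factor $t$ at each level. The ratio $n/k$ drops by at most a factor 2 per level, so every instance with $k\ge1$ has $\Omega(N^{3/4})$ points.

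An instance causes at most $14k/(k'+1)\le14t$ restarts. It thus has at most $15t$ children, of total size $O(n)$. Since the depth is constant, all instances together have size $O(N)$. The total time is $O^*(Nt)$, and $\varepsilon$ was arbitrary. ∎

## 4. Proof of Theorem 1

A simplicial 3-polytope with $f$ facets has $f/2+2$ vertices and $3f/2$ edges, so it suffices to count facets.

Divide the updates into phases. A phase that starts with $n$ points lasts $k=\lfloor n^{1/6}\rfloor$ updates. Apply Proposition 2 to the set $Q$ of points surviving from the start of the phase. Declare all newly inserted points bad, and from now on write $B=P\setminus G$. Then $|B|=O(k)$. By (H) and (c), every good vertex of $P$ has a star.

**Records.** Store a record $(p;u,a,v)$ whenever $u,a,v$ are consecutive in the star of $p$ and $a$ is good. The record carries the vector $(p,1)$ and the coefficient vectors of the two affine functions
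$$\alpha(w)=[p,a,v,w],\qquad \beta(w)=[p,u,a,w].$$
By (a) and (d), only $O(n)$ records are created in a phase.

We keep the records in Tool B, using the logarithmic method for insertions. To delete a record, we unlink it from every list that contains it and update the list sizes. This work is charged to the construction of those lists. Maintenance costs $O^*(n)$ per phase. In $O^*(n^{2/3})$ time, a query counts the matching records and returns one of them, if any exists.

After each update we count three kinds of facets of $P$.

### Two or three bad vertices

These are the special facets. We list them by $O(k^2)$ slow wraps in $P$. By (E), there are $O(k)$ of them.

### No bad vertex

Suppose a record satisfies $\alpha(b)<0$ for all $b\in B$. Then $v$ is good, because $\alpha(v)=0$. By (b), all good points other than $p,a,v$ are beneath $(p,a,v)$. So $(p,a,v)$ is a facet of $P$. Conversely, by (H), a facet with three good vertices gives exactly three such records, one in the star of each vertex.

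The point of $B$ that maximizes $\alpha$ depends only on the gradient of $\alpha$. Triangulate the normal fan of $B$. This partitions the space of gradients into $O(k)$ relatively open cones, each described by $O(1)$ sign conditions and each having a fixed maximizer $b$. (If $|B|\le3$, use the constantly many conditions $\alpha(b)<0$ directly.)

For each cone, one query counts the records whose gradient lies in the cone and that satisfy $\alpha(b)<0$. We add the counts and divide by 3.

### Exactly one bad vertex

Fix $b\in B$. Consider a record $(p;u,a,v)$, and let $S$ be the set defining the star of $p$. Seen along the line $pa$, the set $S$ lies in the angle spanned by $u$ and $v$. Hence $(p,a,b)$ is a facet of $S\cup\{b\}$ exactly when $u$ is beneath $(p,a,b)$, and $v$ is beneath it or equals $b$. Since $[p,a,b,u]=\beta(b)$ and $[p,a,b,v]=-\alpha(b)$, this condition is
$$\beta(b)<0\le\alpha(b).\tag{$*$}$$
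We have $G\subseteq S\subseteq P$, so (H) gives two facts.

1. Every facet $(p,a,b)$ of $P$ with $p$ and $a$ good comes from exactly one record satisfying $(*)$.
2. Every record satisfying $(*)$ gives a facet $(p,a,b)$ of $G\cup\{b\}$.

Suppose first that $b$ is a vertex of $P$. Let $o$ be the centroid of four good points, and project along the line $bo$. Since $o$ is interior to the hull, the facets of $P$ at $b$ project to sectors that partition the directions around $b$. The same holds for the facets of $G\cup\{b\}$ at $b$.

Take the sector of a facet $(x,y,b)$ to include the direction of $x$ and exclude that of $y$. Then $p$ lies in this sector exactly when
$$[x,p,b,o]\le0\quad\text{and}\quad[p,y,b,o]<0.$$
These are two linear sign conditions on $(p,1)$.

**Claim.** *A record satisfying $(*)$ gives a facet of $P$ if and only if $p$ lies in no sector of a special facet at $b$.*

*Proof.* The point $p$ lies in the sector of $(p,a,b)$. It also lies in the sector of exactly one facet $\tau$ of $P$ at $b$. If $(p,a,b)$ is a facet of $P$, then it equals $\tau$, so $\tau$ is not special. Conversely, if $\tau$ is not special, then it is a facet of $G\cup\{b\}$ by (H). So is $(p,a,b)$, by fact 2. Their sectors overlap, so they are equal. ∎

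We therefore count the records satisfying $(*)$. For each special facet at $b$, we subtract the number of those whose $p$ lies in its sector. Over all $b$ this takes $O(k)$ queries.

It remains to decide whether $b$ is a vertex of $P$, since otherwise it contributes nothing. If $b$ lies on a special facet, it is a vertex. Suppose it lies on none. If it is a vertex, then some record satisfies $(*)$ by fact 1, and every such record gives a facet of $P$ by the Claim. So we ask for any one record satisfying $(*)$, and test by a slow wrap whether $pb$ is an edge of $P$. The point $b$ is a vertex exactly when there is such a record and the test succeeds.

### Volume

The volume is $\frac16\sum\det(x,y,z)$, summed over all facets $(x,y,z)$. Special facets are summed directly. With each list of Tool B we also maintain the sums of $\det(p,a,v)$ and of $p\times a$ over its records. The first sum handles facets with no bad vertex. The second handles facets with one bad vertex $b$, since $\det(p,a,b)=(p\times a)\cdot b$. The queries are the same as above.

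### Running time

Stars, records and the groups for slow wraps cost $O^*(n)$ per phase. We charge this to the updates of the preceding phase, or to preprocessing for the first phase. Each update also needs the hull of $B$, $O(k^2)$ slow wraps and $O(k)$ range queries. The amortized update time is therefore
$$O^*\!\left(n/k+k^3+k\,n^{2/3}\right)=O^*(n^{5/6}).\qquad∎$$
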